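\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=24mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\tX}{\widetilde X}
\newcommand{\tU}{\widetilde U}
\newcommand{\tZ}{\widetilde Z}
\DeclareMathOperator{\diag}{diag}

\title{Semibounded elliptic operators of higher order\\ and the Povzner--Wienholtz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
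A Schr\"odinger operator on $\R^d$ with a smooth potential is essentially self-adjoint whenever it is bounded below. This theorem of Povzner and Wienholtz is shown to fail for $(-\Delta)^n+V$, for every $n\ge2$ and in every dimension, and its exact range of validity is found: given a nondecreasing $Q\ge1$, it holds for all $V\ge-Q(|x|)$ if and only if $\int^\infty Q^{-(n-1)/(2n)}=\infty$. The theorem fails also for every symmetric elliptic operator of order at least four with real constant coefficients. The potentials are constructed from the recessive solution of a periodic equation by an exact reduction to a discrete symplectic system.
\end{abstract}

\noindent{\small 2020 \emph{Mathematics Subject Classification:} Primary 47B25; Secondary 34B20; 35J30; 39A12.\\
\emph{Key words and phrases:} Essential self-adjointness; polyharmonic operator; discrete symplectic system; recessive solution.}

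\section{Introduction}\label{S:intro}

A symmetric operator which is bounded below always has a self-adjoint extension, namely that of Friedrichs. For Schr\"odinger operators on $\R^d$ with smooth potentials, the Povzner--Wienholtz theorem says that there is no other one, however the potential behaves at infinity. In this paper we decide whether the same principle holds in higher order, i.e., for the operator
\begin{equation}\label{E:H}
 H_V:=(-\Delta)^n+V,\qquad \operatorname{dom}H_V:=C_c^\infty(\R^d)\subset L^2(\R^d),
\end{equation}
with a real-valued $V\in C^\infty(\R^d)$. The answer is negative for all $n\ge2$ and $d\ge1$. Moreover, for an arbitrary nondecreasing function $Q\ge1$, semiboundedness implies essential self-adjointness within the class $V\ge-Q(|x|)$ exactly when
\begin{equation}\label{E:crit}
 \int_0^\infty Q(r)^{-\frac{n-1}{2n}}\,dr=\infty,
\end{equation}
see Theorem~\ref{T:main}. For $n=1$ condition \eqref{E:crit} always holds, and we recover the classical statement. Theorem~\ref{T:general} extends the negative answer to elliptic operators without rotational symmetry.

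The construction has three ingredients. The first is taken from Zem\'anek's description of the Friedrichs extension for discrete symplectic systems \cite[Lemmas~3.2 and~3.3]{Zem}. There the recessive solution is approximated by solutions whose first component vanishes at a distant point, and the error is measured by the inverse of the matrix $\La$ which defines the associated dominant solution. The deficiency index exceeds $n$ by the number of square summable solutions complementary to the recessive ones. We apply this approximation to a periodic equation at the bottom of its spectrum, and then design a system in which two dominant solutions are square summable. The approximation itself has a long history in the continuous case, see \cite{Hopf,Coppel}. The second ingredient is that the potential alone can move the period matrix in every direction of the symplectic group. Here we use the Lie bracket method of control theory \cite{SJ}, which was applied to symplectic period maps, e.g., in \cite{RR}. Finally, we join corrected copies of one period, of decreasing lengths, so that the solutions obey a prescribed discrete symplectic system at the junctions. There is no error term in this reduction, which is why \eqref{E:crit} requires no regularity of $Q$.

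For $n=d=1$ the theorem goes back to Hartman \cite{Hartman} and Rellich \cite{Rellich}. They showed that a semibounded expression $-(ay')'+Vy$ is in the limit point case at infinity if $\int^\infty a^{-1/2}=\infty$. The multidimensional statement was conjectured by Glazman and proved by Povzner \cite{Povzner} and Wienholtz \cite{Wienholtz}, see also \cite{Glazman,Kalf}. It was later extended to singular potentials \cite{Simader}, to complete manifolds \cite{BMS}, and to graphs \cite{KMN}.

Less is known in higher order. Without semiboundedness, the classical sufficient condition for \eqref{E:H} is $V\ge-c\,(1+|x|)^{2n/(2n-1)}$, see \cite{Hinton,BRB} and the survey \cite{Devinatz}. Larger deficiency indices are traditionally obtained from purely imaginary characteristic roots, as for potentials tending rapidly to $-\infty$. A recent result of this type, with oscillating coefficients, is in \cite{Osc}. Semibounded operators of higher order were studied by Rofe-Beketov \cite{RB} and Brusentsev \cite{Bru}. Such operators need not be in the limit point case if the derivatives carry unbounded coefficients. This is shown by the square of a limit circle expression of the second order, see \cite{CE}, and by Kauffman's sixth order expression with positive coefficients \cite{Kauffman}. Neither example has the form \eqref{E:H}, and to our knowledge the question has remained undecided even for $y^{(4)}+Vy$. The sufficiency of \eqref{E:crit} follows from Wienholtz's cut-off argument. We include its proof for completeness and claim no priority for it. Our contribution is the necessity of \eqref{E:crit}, together with Theorem~\ref{T:general}.

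Section~\ref{S:prelim} contains the notation, the periodic equation with its recessive solution, and the sufficiency of \eqref{E:crit}. The potentials are constructed and both theorems are proved in Section~\ref{S:main}.

\section{Preliminaries}\label{S:prelim}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm in $L^2$. For matrices, $\|\cdot\|$ is the spectral norm and $M^{-T}:=(M^T)^{-1}$. The letters $c,c'$ denote positive constants which may change from line to line. Let $e_1,\dots,e_n$ be the canonical basis of $\R^n$ and put
\[
 A:=\sum_{i=1}^{n-1}e_ie_{i+1}^T,\qquad B:=e_ne_n^T,\qquad E:=e_1e_1^T,\qquad
 \Jc:=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
\]
A real $2n\times2n$ matrix $M$ is \emph{symplectic} if $M^T\Jc M=\Jc$. With a scalar function $y$ we always associate the vector $\xi:=(y,y',\dots,y^{(n-1)})^T$. For a locally integrable matrix function $C=(C_{ij})_{i,j=0}^{n-1}$, the equation
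\begin{equation}\label{E:scalar}
 (-1)^ny^{(2n)}+\sum_{i,j=0}^{n-1}(-1)^i\big(C_{ij}\,y^{(j)}\big)^{(i)}=0
\end{equation}
is equivalent to the system
\begin{equation}\tag{H$_C$}
 z'=\begin{pmatrix}A&B\\C&-A^T\end{pmatrix}z,\qquad z=\begin{pmatrix}\xi\\ \eta\end{pmatrix},
\end{equation}
where $\eta$ consists of the quasi-derivatives of $y$ and $\eta_n=y^{(n)}$. Adding a potential $V$ to \eqref{E:scalar} means adding $VE$ to $C$. We call a solution $z$ \emph{square integrable} if its first entry $y$ is.

Let $C$ be real and symmetric. Then $z^T\Jc\tilde z$ is constant for any two solutions, so the transfer matrices of (H$_C$) are symplectic. A \emph{conjoined basis} is a real $2n\times n$ solution $Z=\binom XU$ of rank $n$ with $Z^T\Jc Z=0$. For real $y\in H^n(a,b)$ we put
\[
 \Fc_C(y;a,b):=\int_a^b\big(|y^{(n)}|^2+\xi^TC\xi\big).
\]
If $y$ is a solution, then $\Fc_C(y;a,b)=[\xi^T\eta]_a^b$. If a conjoined basis has $X$ invertible on $[a,b]$, then $W:=UX^{-1}$ is symmetric and solves the Riccati equation
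\begin{equation}\label{E:Riccati}
 W'=C-A^TW-WA-WBW.
\end{equation}
Differentiation of $\xi^TW\xi$ then gives the Picone identity
\begin{equation}\label{E:Picone}
 \Fc_C(y;a,b)=\big[\xi^TW\xi\big]_a^b+\int_a^b\big(y^{(n)}-e_n^TW\xi\big)^2,\qquad y\in H^n(a,b).
\end{equation}

For $\ell>0$ let $D_\ell:=\diag(\ell^{n-1/2},\ell^{n-3/2},\dots,\ell^{1/2})$ and $\Dc_\ell:=\diag(D_\ell,D_\ell^{-1})$. The matrices $\Dc_\ell$ are symplectic and $\Dc_\ell\Dc_\rho=\Dc_{\ell\rho}$. For any $C$, a function $z$ solves (H$_C$) on $[a,a+\ell]$ if and only if $\Dc_\ell^{-1}z(a+\ell t)$ solves on $[0,1]$ the same system with the coefficient $\ell D_\ell\,C(a+\ell t)D_\ell$. Note that
\begin{equation}\label{E:scaling}
 \ell D_\ell ED_\ell=\ell^{2n}E,\qquad\text{and}\qquad \|\ell D_\ell CD_\ell\|\le\ell^2\|C\|\quad\text{for }\ell\le1.
\end{equation}

We will need the following standard fact.

\begin{lemma}\label{L:codim}
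A symmetric operator $T$ which is bounded below on a subspace of finite codimension in $\operatorname{dom}T$ is bounded below.
\end{lemma}

\begin{proof}
We may assume that the form $\langle Tf,f\rangle$ is nonnegative on that subspace. Then the subspaces on which it is negative definite have bounded dimension. Let $N$ be one of maximal dimension. Every $f\in\operatorname{dom}T$ splits as $f=g+w$, where $w\in N$ and $g\perp TN$. The vector $w$ depends linearly on the numbers $\langle f,Tw'\rangle$ with $w'$ in a basis of $N$, so $\|w\|\le c\|f\|$. Maximality gives $\langle Tg,g\rangle\ge0$. Hence $\langle Tf,f\rangle\ge\langle Tw,w\rangle\ge-c'\|f\|^2$.
\end{proof}

Next we choose the periodic equation. Its potential is made rough on purpose, because this shortens the proof of Lemma~\ref{L:control}. The final potentials will be smooth.

\begin{lemma}\label{L:q}
Let $n\ge2$. There exist $\theta\in(0,\pi)$ and a real, $1$-periodic, continuous, nowhere differentiable function $q$ such that
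\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\Fc_{qE}(y;-\infty,\infty)\ge0$ for all real $y\in H^n(\R)$;
 \item $e^{i\theta}$ is a Floquet multiplier of $(-1)^ny^{(2n)}+qy=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a real, $1$-periodic, continuous, nowhere differentiable $w$ with mean value zero and Fourier coefficients $w_j$. For $|s|\le\pi$ let $\mu(\eps,s)$ be the lowest eigenvalue of $(-i\,d/dt+s)^{2n}+\eps w$ in $L^2(\R/\mathbb Z)$. It is continuous and even in $s$, and $|\mu(\eps,s)-s^{2n}|\le|\eps|\,\|w\|_\infty$. Near $(0,0)$ this eigenvalue is simple, hence analytic, and
\[
 \mu(\eps,s)=s^{2n}-\eps^2\sum_{j\ne0}\frac{|w_j|^2}{(2\pi j+s)^{2n}-s^{2n}}+\eps^3\mu_1(\eps,s)
\]
with an analytic $\mu_1$. Since $n\ge2$, we get
\[
 \partial_s^2\mu(\eps,0)=-2n(2n+1)\,\eps^2\sum_{j\ne0}\frac{|w_j|^2}{(2\pi j)^{2n+2}}+O(\eps^3).
\]
For a small fixed $\eps>0$ the minimum of $\mu(\eps,\cdot)$ is therefore attained neither at $0$ nor at $\pm\pi$. Let it be attained at $\theta\in(0,\pi)$ and put $q:=\eps w-\mu(\eps,\theta)$. Then (ii) holds, and (i) follows from the Floquet--Bloch decomposition.
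\end{proof}

For each $n\ge2$ we fix such $q$ and $\theta$. We put $\kappa:=\|q\|_\infty+1$ and denote by $\Phi$ the fundamental matrix of (H$_{qE}$) with $\Phi(0)=I$. In the next theorem the first $n$ columns of $\Phi(t)L$ form the recessive solution, and the last $n$ columns form the associated dominant solution.

\begin{theorem}\label{T:recessive}
Let $n\ge2$. There are real $n\times n$ matrices $W_0=W_0^T$, $S=S^T$, and an invertible real matrix $G$ such that, with the notation
\[
 L:=\begin{pmatrix}I&0\\W_0&I\end{pmatrix},\qquad \Sc(F):=\begin{pmatrix}F&FS\\0&F^{-T}\end{pmatrix},
\]
the following statements hold:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item the upper left $n\times n$ block of $\Phi(t)L$ is invertible for all $t\in\R$;
 \item $\Phi(1)=L\,\Sc(G)L^{-1}$;
 \item $G$ has spectral radius $1$, and $e^{\pm i\theta}$ are among its eigenvalues.
\end{enumerate}
\end{theorem}

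\begin{proof}
For $T\in\R$ let $Z^{[T]}$ be the conjoined basis of (H$_{qE}$) with $X^{[T]}(T)=0$ and $U^{[T]}(T)=I$. Suppose that a solution has $\xi(a)=\xi(b)=0$ with $a<b$. Then $\Fc_{qE}(y;a,b)=0$. By Lemma~\ref{L:q}(i), the extension of $y|_{[a,b]}$ by zero minimizes the functional on $H^n(\R)$. It is thus a solution on $\R$ with compact support, and so it vanishes. Consequently $X^{[T]}(t)$ is invertible for $t\ne T$.

For $t<T$ put $W_T(t):=U^{[T]}(t)X^{[T]}(t)^{-1}$. Since the functional is nonnegative on $H_0^n(t,T)$, solutions minimize it for their boundary data, i.e.,
\[
 -\gamma^TW_T(t)\gamma=\min\big\{\Fc_{qE}(y;t,T)\mid \xi(t)=\gamma,\ \xi(T)=0\big\},\qquad\gamma\in\R^n.
\]
Extension by zero shows that $W_T(t)$ is nondecreasing in $T$. Let $y_\gamma$ be the polynomial of degree less than $2n$ with $\xi(t-1)=0$ and $\xi(t)=\gamma$. If we join it to the minimizer and use Lemma~\ref{L:q}(i), we obtain
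\[
 \gamma^TW_T(t)\gamma\le\Fc_{qE}(y_\gamma;t-1,t)\le c|\gamma|^2.
\]
Hence $W_T$ converges as $T\to\infty$, boundedly on compact intervals, to a symmetric $W$. By the integrated form of \eqref{E:Riccati}, the limit solves this equation on $\R$. It is $1$-periodic, because $W_{T+1}(t+1)=W_T(t)$.

Let $\tX'=(A+BW)\tX$ with $\tX(0)=I$, and $\tU:=W\tX$. Then $\tZ=\binom{\tX}{\tU}$ is a conjoined basis and $\tX$ is invertible on $\R$. Put
\[
 \La(t):=\int_0^t\tX^{-1}B\tX^{-T},\qquad \widehat Z:=\begin{pmatrix}\tX\La\\ \tU\La+\tX^{-T}\end{pmatrix}.
\]
Differentiation shows that $\widehat Z$ is a solution, so $\widehat Z=Z^{[0]}$ and $\La(T)>0$ for $T>0$. With $W_0:=W(0)$, $G:=\tX(1)$, and $S:=\La(1)$ we have $\Phi L=(\tZ,\widehat Z)$. This gives (i), and also (ii) because $W(1)=W_0$.

The first component of the solution $\tZ-\widehat Z\La(T)^{-1}$ equals $I$ at $0$ and vanishes at $T$. This solution is therefore a right multiple of $Z^{[T]}$, and its value at $0$ yields
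\[
 \La(T)^{-1}=W(0)-W_T(0)\to0\qquad\text{as }T\to\infty.
\]
On the other hand, $\tX(t+1)=\tX(t)G$ implies $\La(k)=\sum_{j=0}^{k-1}G^{-j}S(G^T)^{-j}$. If $G^Tb=\la b$ with $b\neq 0$ and $|\la|>1$, then $b^*\La(k)b$ stays bounded, a contradiction. Finally, by (ii) the multiplier $e^{i\theta}$ is an eigenvalue of $G$ or of $G^{-T}$. As $G$ is real, (iii) follows.
\end{proof}

Observe that $L$ is symplectic, and so is $\Sc(F)$ for every real invertible $F$. We close this section with the positive half of the main result.

\begin{hypothesis}\label{H:Q}
Numbers $n,d\in\mathbb N$ and a nondecreasing function $Q\colon[0,\infty)\to[1,\infty)$ are given. We write $h:=Q^{-1/(2n)}$, so that \eqref{E:crit} reads $\int_0^\infty h^{n-1}=\infty$.
\end{hypothesis}

\begin{theorem}\label{T:sufficient}
Assume Hypothesis~\ref{H:Q} and \eqref{E:crit}. If $V\ge-Q(|x|)$ is smooth and $H_V$ is bounded below, then $H_V$ is essentially self-adjoint.
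\end{theorem}

\begin{proof}
After adding a positive constant to $V$ we have $H_V\ge1$. It suffices to show that every real $u\in L^2(\R^d)$ with $(-\Delta)^nu+Vu=0$ vanishes. Such $u$ is smooth.

Take $0\le\omega\in C_c^\infty(1,2)$ with integral $1$ and put $\ell(r):=\int h(r+t)\,\omega(t)\,dt$. Then $h(r+2)\le\ell(r)\le h(r+1)\le1$ and all derivatives of $\ell$ are bounded. Regarding $\ell$ as a function of $|x|$, we claim that
\begin{equation}\label{E:Cacc}
 \|\ell^{\,j}\nabla^ju\|\le c\|u\|,\qquad 0\le j\le n.
\end{equation}
First let $v$ solve an equation of the same form in the unit ball $B_1$, with a potential $\ge-1$. Let $\chi\ge0$ be a cut-off function in $B_1$ equal to $1$ on $B_{1/2}$, and put $I_j:=\|\chi^j\nabla^jv\|_{L^2(B_1)}$. Testing with $\chi^{2n}v$ gives $I_n^2\le I_0^2+cI_n\sum_{j<n}I_j$. Integration by parts gives $I_j^2\le cI_{j-1}(I_j+I_{j+1})$ for $0<j<n$, whence $I_j\le\eps I_n+c_\eps I_0$ for every $\eps>0$. Thus $\|v\|_{H^n(B_{1/2})}\le c\|v\|_{L^2(B_1)}$. Now fix $\sigma\in(0,1]$ with $\sigma\sup|\ell'|\le1/2$. On the ball with centre $x$ and radius $\sigma\ell(|x|)$ we have $V\ge-\ell(|x|)^{-2n}$, and $\ell$ differs from $\ell(|x|)$ at most by a factor $2$. We rescale the last estimate to this ball, divide its square by the volume of the ball, and integrate over $x$. This proves \eqref{E:Cacc}.

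By \eqref{E:crit}, the function $s(r):=\int_0^r\ell^{n-1}$ tends to $\infty$. Let $\Theta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $T\ge1$ the function $\phi(x):=\Theta(s(|x|)/T)$ has compact support and equals $1$ on $B_1$. Since $|s^{(j)}|\le c\,\ell^{n-j}$ for $1\le j\le2n$ and $\ell\le1$, we have
\[
 |\partial^\alpha\phi|\le c\,T^{-1}\ell^{\,n-|\alpha|},\qquad 1\le|\alpha|\le2n.
\]
The equation for $u$ yields
\[
 \|\phi u\|^2\le\langle H_V(\phi u),\phi u\rangle=\tfrac12\big\langle[\phi,[(-\Delta)^n,\phi]]u,u\big\rangle.
\]
After integration by parts, the right-hand side is a linear combination of the integrals $\int\partial^\alpha\phi\,\partial^\beta\phi\,\partial^\gamma u\,\partial^\delta u$ in which $\alpha,\beta\ne0$, $|\gamma|,|\delta|\le n$, and $|\alpha|+|\beta|+|\gamma|+|\delta|=2n$. In each of them $|\partial^\alpha\phi\,\partial^\beta\phi|\le cT^{-2}\ell^{|\gamma|+|\delta|}$. So \eqref{E:Cacc} gives $\|\phi u\|^2\le cT^{-2}\|u\|^2$, and letting $T\to\infty$ we get $u=0$.
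\end{proof}

\section{Main result}\label{S:main}

The counterexamples rest on three lemmas. The first allows us to prescribe the transfer matrix over one period. The second produces a potential on a half-line for which the quadratic functional is nonnegative and $n+2$ solutions are square integrable. The third shows that these solutions persist under perturbations of lower order, provided the periods shrink fast enough.

\begin{lemma}\label{L:control}
Let $n\ge2$. For every $\eps>0$ there is $\delta>0$ with the following property. If $C$ is real and symmetric with $\|C-qE\|_{L^1(0,1)}<\delta$, and $M$ is symplectic with $\|M-\Phi(1)\|<\delta$, then there is a real $v\in C_c^\infty(0,1)$ with $\|v\|_\infty<\eps$ such that the fundamental matrix $\Psi$ of \textup{(H$_{C+vE}$)} with $\Psi(0)=I$ satisfies
\[
 \Psi(1)=M\qquad\text{and}\qquad\max_{[0,1]}\|\Psi-\Phi\|<\eps.
\]
\end{lemma}

\begin{proof}
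Let $Y^T$ be the first row of $\Phi$. Its entries form a fundamental system of the equation $(-1)^ny^{(2n)}+qy=0$. By variation of constants and $\Phi^{-1}=-\Jc\Phi^T\Jc$, the derivative of $\Psi(1)$ with respect to $v$ at $C=qE$, $v=0$ is
\[
 v\mapsto-\Phi(1)\,\Jc\int_0^1v\,YY^T.
\]
The tangent space of the symplectic group at $\Phi(1)$ consists of the matrices $\Phi(1)\Jc K$ with $K=K^T$. Suppose that the derivative maps $C_c^\infty(0,1)$ onto this space. We may then restrict $v$ to a finite-dimensional subspace on which the derivative is bijective. The statement follows from the implicit function theorem with the parameters $C$ and $M$, since $\Psi\in C[0,1]$ depends smoothly on the coefficient in $L^1(0,1)$. It thus remains to prove that a real symmetric $K$ with $Y^TKY\equiv0$ on $[0,1]$ is zero.

For a quadratic form $f=\sum f_{ij}s_is_j$ in the variables $s_0,\dots,s_{2n-1}$ put
\[
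 [f]:=\sum f_{ij}\,(Y^{(i)})^TK\,Y^{(j)}\in C^1[0,1],\qquad \mathcal K:=\{f\mid[f]\equiv0\}.
\]
Then $s_0^2\in\mathcal K$. The operators $e_{ij}:=s_i\,\partial/\partial s_j$ have the same commutation relations as matrix units. The equation for $Y$ gives
\[
 [f]'=[\alpha f]-(-1)^nq\,[\beta f],\qquad\text{where}\quad \alpha:=\sum_{i=1}^{2n-1}e_{i,i-1},\quad\beta:=e_{0,2n-1}.
\]
Let $f\in\mathcal K$. If $[\beta f]$ were nonzero at some point, then $q$ would be a quotient of $C^1$ functions on an interval, which is impossible. Hence $\beta f\in\mathcal K$, and then also $\alpha f\in\mathcal K$. So $\mathcal K$ is invariant under the Lie algebra $\mathfrak g$ generated by $\alpha$ and $\beta$. This algebra contains
\[
 \gamma:=(\operatorname{ad}\alpha)^{2n-1}\beta=\sum_{i=0}^{2n-1}(-1)^{i+1}\binom{2n-1}{i}e_{ii},
 \qquad\text{and}\qquad(\operatorname{ad}\gamma)\,e_{i,i-1}=(-1)^{i+1}\binom{2n}{i}e_{i,i-1}.
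\]
The eigenvalues belonging to two different indices coincide exactly when the indices add up to $2n$. The components of $\alpha$ in the eigenspaces of $\operatorname{ad}\gamma$ lie in $\mathfrak g$, and they are
\[
 e_{i,i-1}+e_{2n-i,2n-i-1}\quad(1\le i<n)\qquad\text{and}\qquad e_{n,n-1}.
\]
These are the negative simple root vectors of the symplectic Lie algebra of the form $(s_i,s_j)\mapsto(-1)^i\delta_{i+j,2n-1}$. The quadratic forms constitute the symmetric square of its standard representation. This is the adjoint representation, which is irreducible and has the highest weight vector $s_0^2$. It is therefore generated from $s_0^2$ by the negative simple root vectors, so $\mathcal K$ contains all quadratic forms. Since $Y,Y',\dots,Y^{(2n-1)}$ form a basis of $\R^{2n}$ at each point, $K=0$.
\end{proof}

\begin{hypothesis}\label{H:ell}
We have $n\ge2$, and $C^0$ is a smooth, bounded, real symmetric $n\times n$ matrix function on $[1,\infty)$. The function $\ell\colon[1,\infty)\to(0,\infty)$ is nonincreasing and Lipschitz, $\ell'(r)\to0$ as $r\to\infty$ outside a null set, and $\int_1^\infty\ell^{n-1}<\infty$.
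\end{hypothesis}

\begin{lemma}\label{L:construction}
Assume Hypothesis~\ref{H:ell}. There exist $r_0>1$ and a real $V\in C^\infty(\R)$, with $V=0$ on $(-\infty,r_0]$ and $|V|\le\kappa\,\ell^{-2n}$ on $[r_0,\infty)$, such that for $C:=C^0+VE$ the following statements hold:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\Fc_C(y;r_0,\infty)\ge-c\,|\xi(r_0)|^2$ for all real $y\in H^n(r_0,\infty)$ with bounded support;
 \item \textup{(H$_C$)} has $n+2$ linearly independent square integrable solutions on $[r_0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define the potential, derive the discrete system, and then solve it.

\emph{Step 1.} By Theorem~\ref{T:recessive}(i) there is $\eps\in(0,1)$ such that the upper left block of $\Psi(t)L$ is invertible on $[0,1]$ whenever $\max_{[0,1]}\|\Psi-\Phi\|<\eps$. Let $\delta$ be given by Lemma~\ref{L:control}. Choose a real $q_1\in C_c^\infty(0,1)$ with $\|q_1\|_\infty\le\|q\|_\infty$ and $\|q_1-q\|_{L^1(0,1)}<\delta/2$.

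Bring $G$ into a real block triangular form whose first diagonal block is $2\times2$ with the eigenvalues $e^{\pm i\theta}$. Multiply the complementary diagonal block by a number slightly less than $1$. By Theorem~\ref{T:recessive}(ii)--(iii) we obtain a real invertible $F$ with $\|L\Sc(F)L^{-1}-\Phi(1)\|<\delta/2$, for which $e^{\pm i\theta}$ are simple eigenvalues and all other eigenvalues lie in the open unit disc. In particular,
\begin{equation}\label{E:power}
 \sup_{k\ge0}\|F^k\|<\infty.
\end{equation}

For a large $r_0$ define
\[
 \ell_k:=\ell(r_k),\qquad r_{k+1}:=r_k+\ell_k,\qquad\rho_k:=\ell_{k+1}/\ell_k,\qquad k\ge0.
\]
Since $\ell$ is positive and continuous, $r_k\to\infty$. Moreover, $\ell(r)\to0$ as $r\to\infty$ and $0\le1-\rho_k\le\|\ell'\|_{L^\infty(r_k,\infty)}$. So $\rho_k\to1$, and both $\ell_k$ and $1-\rho_k$ are small, uniformly in $k$, if $r_0$ is large. As $\ell\ge\ell_k/2$ on $[r_k,r_{k+1}]$, we have
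\begin{equation}\label{E:sum}
 \sum_{k=0}^\infty\ell_k^{\,n}\le2^{n-1}\int_{r_0}^\infty\ell^{n-1}<\infty.
\end{equation}
Put
\[
 C_k(t):=q_1(t)E+\ell_kD_{\ell_k}C^0(r_k+\ell_kt)D_{\ell_k},\qquad
 M_k:=\Dc_{\rho_k}L\,\Sc\big(\rho_k^{-n/2}F\big)L^{-1}.
\]
The matrices $M_k$ are symplectic. By \eqref{E:scaling} we can fix $r_0$ so large that Lemma~\ref{L:control} applies to $C_k$ and $M_k$ for all $k\ge0$. Let $v_k$ and $\Psi_k$ be the resulting functions, and set
\[
 V(r_k+\ell_kt):=\ell_k^{-2n}\big(q_1(t)+v_k(t)\big),\qquad t\in[0,1],
\]
with $V:=0$ on $(-\infty,r_0]$. This function vanishes near every $r_k$, so it is smooth. On $[r_k,r_{k+1}]$ it satisfies $|V|\le\kappa\,\ell_k^{-2n}\le\kappa\,\ell^{-2n}$.

\emph{Step 2.} For a solution $z$ of (H$_C$) put $z_k=\binom{\xi_k}{\eta_k}:=L^{-1}\Dc_{\ell_k}^{-1}z(r_k)$. The rescaled coefficient on $[r_k,r_{k+1}]$ is $C_k+v_kE$, and therefore
\begin{equation}\label{E:cell}
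 z(r_k+\ell_kt)=\Dc_{\ell_k}\Psi_k(t)L\,z_k,\qquad t\in[0,1].
\end{equation}
At $t=1$ we use $\Psi_k(1)=M_k$ and $\Dc_{\ell_k}\Dc_{\rho_k}=\Dc_{\ell_{k+1}}$. This gives the discrete symplectic system
\begin{equation}\label{E:discrete}
 z_{k+1}=\Sc\big(\rho_k^{-n/2}F\big)\,z_k,\qquad k\ge0.
\end{equation}
The matrices $\Psi_k$ are uniformly bounded, so the first row of \eqref{E:cell} yields
\begin{equation}\label{E:norm}
 \int_{r_0}^\infty|y|^2\le c\sum_{k=0}^\infty\ell_k^{2n}|z_k|^2.
\end{equation}

\emph{Step 3.} The general solution of \eqref{E:discrete} is
\begin{equation}\label{E:solution}
 \xi_k=\ell_k^{-n/2}\Big(F^ka+\sum_{j=0}^{k-1}\ell_j^{\,n}\,F^{k-j}S\,(F^T)^{-j}b\Big),\qquad
 \eta_k=\ell_k^{\,n/2}(F^T)^{-k}b,
\end{equation}
where $a,b\in\R^n$. The solutions with $b=0$ give a conjoined basis of (H$_C$), because $L$ and $\Dc_{\ell_0}$ are symplectic. By \eqref{E:cell}, its component $X$ at $r_k+\ell_kt$ is the product of $D_{\ell_k}$, the upper left block of $\Psi_k(t)L$, and $\ell_k^{-n/2}F^k$. Thus $X$ is invertible on $[r_0,\infty)$, and (i) follows from \eqref{E:Picone}.

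Now let $a$ be arbitrary and let $b$ lie in the real invariant plane of $F^T$ belonging to $e^{\pm i\theta}$. Then the sequence $(F^T)^{-j}b$ is bounded. Hence \eqref{E:power}, \eqref{E:sum}, and \eqref{E:solution} give $|z_k|\le c\,\ell_k^{-n/2}$. By \eqref{E:norm} and \eqref{E:sum}, all these solutions are square integrable. They form a space of dimension $n+2$.
\end{proof}

\begin{lemma}\label{L:stable}
Let $C$ be as in Lemma~\ref{L:construction} with $\ell(r)=e^{-r^2}$. Then for every constant complex $n\times n$ matrix $C^1$ the system \textup{(H$_{C+C^1}$)} has $n+2$ linearly independent square integrable solutions on $[r_0,\infty)$.
\end{lemma}

\begin{proof}
We define $z_k$ as before. By \eqref{E:scaling}, the matrix $C^1$ changes $\Psi_k$ uniformly by $O(\ell_k^2)$. So \eqref{E:norm} remains true, and the matrix in \eqref{E:discrete} changes by $O(\ell_k^2)$. In the variables $\hat\xi_k:=\ell_k^{n/2}\xi_k$ and $\hat\eta_k:=\ell_k^{n/2-1}\eta_k$ the system becomes
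\[
 \begin{pmatrix}\hat\xi_{k+1}\\ \hat\eta_{k+1}\end{pmatrix}
 =\left[\begin{pmatrix}F&0\\0&\rho_k^{\,n-1}F^{-T}\end{pmatrix}+O(\ell_k)\right]
 \begin{pmatrix}\hat\xi_k\\ \hat\eta_k\end{pmatrix}.
\]
Let $f_k\in\mathbb C^{n+2}$ consist of $\hat\xi_k$ and of the spectral component of $\hat\eta_k$ for the eigenvalues $e^{\pm i\theta}$ of $F^{-T}$. Let $g_k\in\mathbb C^{n-2}$ be the remaining component of $\hat\eta_k$. We choose norms in which $F$ is a contraction, while $F^{-T}$ is isometric on the first spectral subspace and strictly expanding on the second. Since $\rho_k\le1$ and $\rho_k\to1$, there are $\mu>1$, $c$, and $k_0$ such that for $k\ge k_0$ we have $2c\ell_k<\mu-1$ and
\[
 |f_{k+1}|\le|f_k|+c\ell_k\max\{|f_k|,|g_k|\},\qquad
 |g_{k+1}|\ge\mu|g_k|-c\ell_k\max\{|f_k|,|g_k|\}.
\]
In particular, $|g_k|>|f_k|$ implies $|g_{k+1}|>|f_{k+1}|$. For $m>k_0$, the solutions with $g_m=0$ thus satisfy $|g_k|\le|f_k|$ for $k_0\le k\le m$, and they form a space of dimension $n+2$. A subsequence of these spaces converges in the Grassmannian as $m\to\infty$. Every solution in the limit space has $|g_k|\le|f_k|$, and hence $|f_{k+1}|\le(1+c\ell_k)|f_k|$, for all $k\ge k_0$. Since $\sum_{j<k}\ell_j\le r_k$, it follows that $|z_k|\le c'\ell_k^{-n/2}e^{cr_k}$. Finally,
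\[
 \sum_{k=0}^\infty\ell_k^{\,n}e^{2cr_k}\le2^{n-1}\int_{r_0}^\infty e^{2cr-(n-1)r^2}\,dr<\infty,
\]
so these solutions are square integrable by \eqref{E:norm}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T:main}
Under Hypothesis~\ref{H:Q} the following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item Whenever $V\in C^\infty(\R^d)$ satisfies $V\ge-Q(|x|)$ and $(-\Delta)^n+V$ is bounded below on $C_c^\infty(\R^d)$, this operator is essentially self-adjoint.
 \item $\int_0^\infty Q(r)^{-(n-1)/(2n)}\,dr=\infty$.
\end{enumerate}
If the integral converges, then \textup{(i)} is violated by a radial potential with $|V|\le Q(|x|)$. In particular, the Povzner--Wienholtz theorem fails for $(-\Delta)^n+V$ for all $n\ge2$ and $d\ge1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:sufficient}, (ii) implies (i). Assume that $\int_0^\infty h^{n-1}<\infty$, so that $n\ge2$ and $h(r)\to0$.

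\emph{Step 1: the potential.} Let $Y$ be a normalized real spherical harmonic of degree $m$, where $m\in\{0,1\}$ if $d=1$. On the functions
\begin{equation}\label{E:sector}
 u(x)=r^{(1-d)/2}\,y(r)\,Y(x/r),\qquad r=|x|,
\end{equation}
the operator $-\Delta$ acts as $y\mapsto-y''+\la_mr^{-2}y$ with $\la_m:=(m+d/2-1)^2-1/4\ge\la_0$. By formal symmetry and homogeneity,
\[
 \Big(-\frac{d^2}{dr^2}+\frac{\la}{r^2}\Big)^ny=\sum_{j=0}^n(-1)^j\big(a_j(\la)\,r^{2j-2n}y^{(j)}\big)^{(j)}
\]
with real polynomials $a_j$. The coefficient of $\la^i$ on the left is an expression of order $2(n-i)$ with the leading coefficient $(-1)^{n-i}\binom ni r^{-2i}$. Therefore $a_j$ has degree $n-j$ and the leading coefficient $\binom nj$. In particular, $a_n=1$ and $a_{n-1}(\la)=n\la$.

We apply Lemma~\ref{L:construction} with
\[
 C^0(r):=\diag\big(a_j(\la_0)\,r^{2j-2n}\big)_{j=0}^{n-1},\qquad \ell(r):=\kappa^{1/(2n)}\int_{r-1}^rh(t)\,dt.
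\]
Hypothesis~\ref{H:ell} holds, because $h(r)\le\kappa^{-1/(2n)}\ell(r)\le h(r-1)$ and $|\ell'(r)|\le c\,h(r-1)$. The resulting potential satisfies $|V|\le\kappa\,\ell^{-2n}\le Q$ on $[r_0,\infty)$ and vanishes on $[0,r_0]$. We write $H$ for the operator \eqref{E:H} with the smooth potential $V(|x|)$.

\emph{Step 2: $H$ is bounded below.} The operator is real and commutes with the decomposition into spherical harmonics. So it suffices to find a lower bound, independent of $m$, for real $u\in C_c^\infty(\R^d)$ of the form \eqref{E:sector}. For such functions $\|u\|=\|y\|$, and $y^{(j)}(r)=O(r^{m+(d-1)/2-j})$ as $r\to0$.

For all large $m$ we have $m>n$ and $a_j(\la_m)\ge\max\{0,a_j(\la_0)\}$ for $j<n$. Then integration by parts produces no terms at $0$, and Lemma~\ref{L:construction}(i) gives
\[
 \langle Hu,u\rangle\ge\int_0^{r_0}|y^{(n)}|^2+\Fc_C(y;r_0,\infty)
 \ge\int_0^{r_0}|y^{(n)}|^2-c\,|\xi(r_0)|^2\ge-c'\|y\|^2.
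\]
The last step is the usual interpolation inequality on $(0,r_0)$, and $c'$ does not depend on $m$.

Fix one of the finitely many remaining $m$, and let $R>r_0$ be large. By Lemma~\ref{L:codim} we may assume that $\xi(R)=0$. Then the restrictions of $u$ to $|x|<R$ and to $|x|>R$, extended by zero, belong to $H^n(\R^d)$, and the quadratic form of $H$ splits accordingly. The inner part is bounded below, since $V$ is bounded on $[0,R]$. The outer part equals
\[
 \Fc_C(y;R,\infty)+\sum_{j=0}^{n-1}\big(a_j(\la_m)-a_j(\la_0)\big)\int_R^\infty r^{2j-2n}|y^{(j)}|^2.
\]
The first term is nonnegative by Lemma~\ref{L:construction}(i), applied to the extension by zero. The sum vanishes if $\la_m=\la_0$. Otherwise it is at least
\[
 n(\la_m-\la_0)\int_R^\infty r^{-2}|y^{(n-1)}|^2-c\sum_{j=0}^{n-2}\int_R^\infty r^{-4}|y^{(j)}|^2.
\]
By interpolation on intervals of length one, the subtracted quantity does not exceed $c'\int_R^\infty r^{-4}(|y^{(n-1)}|^2+|y|^2)$ with $c'$ independent of $R$. For large $R$ the outer part is therefore at least $-c'\|y\|^2$.

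\emph{Step 3: $H$ is not essentially self-adjoint.} An isotropic subspace of $\R^{2n}$ has dimension at most $n$. Thus Lemma~\ref{L:construction}(ii) provides real square integrable solutions $z,\tilde z$ of (H$_C$) with $z^T\Jc\tilde z\ne0$. Multiply their first entries by a smooth function which vanishes for $r\le r_0+1$ and equals $1$ for $r\ge r_0+2$. Let $u,\tilde u$ be the corresponding functions \eqref{E:sector} with $m=0$. They are smooth and square integrable, and they solve $(-\Delta)^nu+Vu=0$ outside a ball. So $u,\tilde u\in\operatorname{dom}H^*$, and the Lagrange identity gives
\[
 \big|\langle H^*u,\tilde u\rangle-\langle u,H^*\tilde u\rangle\big|=|z^T\Jc\tilde z|\ne0.
\]
Hence $H^*$ is not symmetric.
\end{proof}

If the growth of the potential is not restricted, rotational symmetry is unnecessary. Up to a sign, every formally symmetric elliptic operator with real constant coefficients and of order at least four is covered by the next theorem, because its symbol is a real even polynomial.

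\begin{theorem}\label{T:general}
Let $P$ be a real polynomial on $\R^d$ of degree $2n\ge4$ without terms of degree $2n-1$, whose principal part is positive on $\R^d\setminus\{0\}$. Then there is a real $V\in C^\infty(\R^d)$ such that $P(-i\nabla)+V$ is bounded below on $C_c^\infty(\R^d)$ and is not essentially self-adjoint. Its deficiency indices are at least $4$ if $d=1$, and infinite if $d\ge2$.
\end{theorem}

\begin{proof}
After a rotation and multiplication by a positive constant, the minimum of the principal part on the unit sphere equals $1$ and is attained at $(1,0,\dots,0)$. The tangential derivatives vanish at this point. Writing $p=(p_1,p')$, we conclude that
\begin{equation}\label{E:fibre}
 P(p_1,p')-p_1^{2n}\quad\text{has degree at most $2n-2$ in }p_1.
\end{equation}
Furthermore, there are $a,a'>0$ with
\begin{equation}\label{E:minorant}
 P(p)\ge|p|^{2n}-a|p|^{2n-2}-a\ge p_1^{2n}-a\,p_1^{2n-2}-a',
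\end{equation}
where the second inequality holds because $t^n-at^{n-1}$ is increasing for large $t$. We apply Lemma~\ref{L:construction} with $C^0:=-aB$ and $\ell(r):=e^{-r^2}$, and we take the potential $V(|x_1|)$.

By Lemma~\ref{L:construction}(i) and reflection, every real $y\in C_c^\infty(\R)$ satisfies
\begin{multline*}
 \int_\R\big(|y^{(n)}|^2-a|y^{(n-1)}|^2+V(|t|)\,|y|^2\big)\,dt\\
 \ge\int_{-r_0}^{r_0}\big(|y^{(n)}|^2-a|y^{(n-1)}|^2\big)\,dt-c\,|\xi(r_0)|^2-c\,|\xi(-r_0)|^2\ge-c'\|y\|^2.
\end{multline*}
The same then holds for complex $y$. Together with \eqref{E:minorant} and Plancherel's theorem, this shows that $P(-i\nabla)+V(|x_1|)$ is bounded below.

Fix $\nu\in\{i,-i\}$ and consider, for $p'\in\R^{d-1}$, the equation
\begin{equation}\label{E:ode}
 P(-i\,d/dt,p')\,y+V(|t|)\,y=\nu y,\qquad t\in\R.
\end{equation}
By \eqref{E:fibre}, on $[r_0,\infty)$ it has the form \eqref{E:scalar} with the coefficient $C+C^1$ for a constant complex $C^1$. After reflection the same is true on $(-\infty,-r_0]$. Lemma~\ref{L:stable} thus gives $n+2$ independent square integrable solutions at each end. Consequently \eqref{E:ode} has at least $2(n+2)-2n=4$ independent solutions in $L^2(\R)$. This settles the case $d=1$.

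For $d\ge2$ we select such a solution measurably in $p'$. Let $\Gamma_T(p')$ be the Gram matrix in $L^2(-T,T)$ of the fundamental system of \eqref{E:ode} normalized at $0$. It is positive definite, continuous in $p'$, and nondecreasing in $T$. So $N(p'):=\lim_{T\to\infty}\Gamma_T(p')^{-1}$ is a Borel function. It is nowhere zero, since a nontrivial solution in $L^2(\R)$ exists. From $0\le N\le\Gamma_T^{-1}$ we get $N\Gamma_TN\le N$, so every column of $N$ is the initial vector of a solution in $L^2(\R)$. Let $y_{p'}$ be the solution given by the first nonzero column, normalized in $L^2(\R)$. For $\varphi\in L^2(\R^{d-1})$ let $u$ be the function whose Fourier transform in $x_2,\dots,x_d$ is $\varphi(p')\,y_{p'}(x_1)$. Then $\|u\|=\|\varphi\|$, and $P(-i\nabla)u+V(|x_1|)u=\nu u$ in the sense of distributions. Both deficiency indices are therefore infinite.
\end{proof}

\begin{remark}
\begin{enumerate}[label=\textup{(\roman*)}]
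 \item For $n\ge2$ and $Q(r)=(1+r)^\alpha$, condition \eqref{E:crit} means $\alpha\le2n/(n-1)$. Thus semiboundedness raises the classical exponent $2n/(2n-1)$ to $2n/(n-1)$ and no further. For $\Delta^2+V$ these exponents are $4/3$ and $4$.

 \item The exponent has a heuristic explanation, which is not used in the proofs. Near the bottom of its spectrum, a periodic operator of order $2n$ with period $\ell$ and a potential of size $\ell^{-2n}$ behaves like $-(ay')'$ with $a\approx\ell^{\,2-2n}$. For $\ell=Q^{-1/(2n)}$ the condition $\int^\infty a^{-1/2}=\infty$ of Hartman and Rellich becomes \eqref{E:crit}. Only for $n=1$ does $a$ stay bounded as the period shrinks.

 \item Two questions are not answered here. We do not know whether \eqref{E:crit} is the exact condition for all operators in Theorem~\ref{T:general}. Lemma~\ref{L:construction} with $C^0=0$ gives a nonnegative expression $(-1)^ny^{(2n)}+Vy$ on a half-line with $n+2$ square integrable solutions, and we do not know whether this number can be exceeded when $n\ge3$.
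\end{enumerate}
\end{remark}

\end{document}
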